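\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Long-Time Validity of an Effective SPDE]{Long-Time Validity of the Effective SPDE and Tunneling for a Schr\"odinger Equation with a Fluctuating Magnetic Potential}
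\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flandoli, Fukuizumi, Grotto and Luongo proposed a stochastic Schr\"odinger equation as a model for a particle in a magnetic potential with short correlation time $\tau$. The two dynamics have the same average and Gaussian fluctuations on bounded time intervals. We prove that they can be coupled so that the wave functions stay close in $L^2$ for times of order $1/\tau$, when the noise has an effect of order one. For a potential with finitely many modes the error on this scale is $O(\sqrt\tau\log(1/\tau))$, and the approximation lasts until time $c\tau^{-1}\log(1/\tau)$. The order of this horizon is optimal. As an application we obtain the decay law of a particle trapped behind a ponderomotive barrier: a rate of order $\tau$ adds to the tunneling rate, however thick the barrier is.
\end{abstract}

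\maketitle

\section{Introduction}

The wave function of a charged particle in a random vector potential on $\R^d$ solves
\begin{equation*}
i\partial_t\psi^\tau=(-i\nabla-A^\tau)^2\psi^\tau. \tag{RMSE}\label{rmse}
\end{equation*}
We take for $A^\tau$ the stationary Ornstein--Uhlenbeck process
\begin{equation}\label{ou}
dA^\tau=-\frac1\tau A^\tau dt+\sqrt{\frac2\tau}\,d\WW,\qquad \WW=\sum_{k\in I}\sigma_kW^k,
\end{equation}
built from divergence-free fields $\sigma_k$ and independent Brownian motions $W^k$. For small $\tau$ the particle mainly feels the ponderomotive potential $V=\sum_k|\sigma_k|^2$, and $\psi^\tau$ is close to the solution of
\begin{equation*}
i\partial_t\bar\psi=H_0\bar\psi,\qquad H_0=-\Delta+V. \tag{ASE}\label{ase}
\end{equation*}
If $V$ has the shape of a barrier, the fast field acts as a trap.

Following the program of Hasselmann \cite{Has,Arn}, Flandoli, Fukuizumi, Grotto and Luongo \cite{FFGL} proposed to keep the residual randomness in the closed, norm-preserving equation
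\begin{equation*}
i\,d\Psi^\tau=H_0\Psi^\tau dt+\sqrt\tau\sum_{\alpha\in I\cup I^2}G_\alpha\Psi^\tau\circ db^\alpha. \tag{SSE}\label{sse}
\end{equation*}
Here the $b^\alpha$ are independent Brownian motions and
\[
G_k=i\sqrt8\,\sigma_k\cdot\nabla,\qquad G_{(k,j)}=\sqrt2\,\sigma_k\cdot\sigma_j .
\]
They showed that, on a fixed time interval and in weak topologies, $\psi^\tau$ and $\Psi^\tau$ have the same limit $\bar\psi$ and the same Gaussian fluctuation field $\xi$. They also suggested that \eqref{sse} could explain how the fluctuations change tunneling.

These two criteria do not distinguish $\Psi^\tau$ from the linear approximation $\bar\psi+\sqrt\tau\xi$. Nor do they reach escape from a good trap, which takes a long time. The noise in \eqref{sse} needs a time of order $1/\tau$ to produce an effect of order one, so the value of the model depends on whether it is still correct on that scale. We prove that it is, realization by realization.

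Our main result (Theorem \ref{thmA}) gives, for finite $I$, a coupling such that for all $T\ge1$
\begin{equation}\label{introbound}
\E\Big[\sup_{t\le T}\|\psi^\tau_t-\Psi^\tau_t\|_{L^2}^2\Big]^{1/2}\le C\,\tau\log(1/\tau)\sqrt T\,e^{C\tau T}\|\psi_0\|_{H^4}.
\end{equation}
The approximation therefore lasts until time $c\tau^{-1}\log(1/\tau)$. For all the noises of \cite{FFGL}, finite or not, it lasts for times much longer than $1/\tau$. No decay of the $\sigma_k$ and no spectral property of $H_0$ is assumed.

Our second result (Theorem \ref{thmB}) shows that this horizon has the right order. For a periodic field with six modes, $\psi^\tau_t$ and $\Psi^\tau_t$ are asymptotically orthogonal under every coupling once $t\ge C\tau^{-1}\log(1/\tau)$.

The constant in \eqref{introbound} does not depend on the thickness $L$ of a barrier, which lets us answer the question on tunneling (Theorem \ref{thmC}). For a radial well in $\R^3$ with one bound state, the probability that a solution of \eqref{rmse} is still in that state at a time $t=O(1/\tau)$ is
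\begin{equation}\label{introlaw}
e^{-(\Gamma(L)+\gamma\tau)t}+o(1).
\end{equation}
Here $\Gamma(L)\asymp e^{-2\kappa L}$ is the tunneling rate of \eqref{ase}, the constant $\gamma>0$ is explicit, and $\tau\to0$, $L\to\infty$ at arbitrary relative speed. Thus the lifetime saturates at order $1/\tau$ once $L$ exceeds $(2\kappa)^{-1}\log(1/\tau)$. In that regime both $\bar\psi$ and $\bar\psi+\sqrt\tau\xi$ are wrong at leading order, while \eqref{sse} is right.

Iterating a finite-time estimate by Gr\"onwall's lemma would lose a factor $e^{C/\tau}$. We couple the noises independently on each unit time interval and pull the local errors back by the unitary propagator of \eqref{rmse}. After a corrector has removed the memory of $A^\tau$, these errors are martingale differences up to a remainder smaller by a factor $\sqrt\tau$. The noise is a first-order operator, so each step loses derivatives. We arrange for all of them to fall on $\Psi^\tau$, whose Sobolev norms grow only like $e^{C\tau t}$. The pairing of a local strong error with a smaller local mean error is Milstein's principle for numerical schemes \cite{Mil}. The corrector is that of the perturbed test function method \cite{PSV}, which is also used in \cite{FFGL}.

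We now place these results in the literature. In finite dimension and on bounded time intervals, Hasselmann's diffusion was justified in the strong sense by Kifer \cite{Kif03,Kif22} and by Bakhtin and Kifer \cite{BK}. As noted in \cite{Kif22}, the resulting error has the same order as for the Gaussian approximation. On the scale $1/\tau$, convergence in law of the first integrals of finite-dimensional conservative systems is known \cite{BF,Yan}. Xie and Zhang \cite{XZ} obtain estimates on laws, uniformly in time, when the limiting diffusion is nondegenerate and ergodic.

For quantum systems and waves, $1/\tau$ plays the role of the weak coupling scale of Davies \cite{Dav}. Damping of discrete modes through random coupling to a continuum was derived by Kirr and Weinstein \cite{KW} for mean powers, and by Gomez \cite{Gom} for the laws of amplitudes in waveguides. Pillet \cite{Pil} proved absence of bound states for short-range Markovian potentials. The rate $\gamma\tau$ in \eqref{introlaw} is a golden rule term of this familiar type, and the exponential law without noise is classical \cite{Ski}. To our knowledge, the approximation in norm of the whole random state on this scale, its sharp horizon, and the joint limit \eqref{introlaw} are new.

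Section \ref{prelim} contains the assumptions and statements. Sections \ref{secA}, \ref{secB} and \ref{secC} prove the three theorems. Appendix \ref{appcoup} constructs the coupling on one interval from a theorem of Bashtova and Shashkin \cite{BS}, and Appendix \ref{appwp} treats well-posedness.

\subsection*{Notation}
We write $\|\cdot\|$ and $\langle f,g\rangle=\int fg^*$ for the norm and inner product of $L^2(\R^d;\mathbb C)$. The space $C_b^m$ consists of functions with bounded continuous derivatives up to order $m$. We always have $\tau\le1/e$ and set $\ell_\tau=\log(1/\tau)$. The superscript $\tau$ is dropped in proofs.

\section{Preliminaries}\label{prelim}

\begin{hypothesis}\label{hyp}
Let $d\ge2$ and let $I$ be countable. There is a separable real Hilbert space $(\HH,|\cdot|)$ of divergence-free vector fields on $\R^d$ with $\|f\|_{C_b^5}\le|f|$, and a number $\mathsf s$, such that
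\[
\sum_{k\in I}|\sigma_k|_{\HH}^2\le\mathsf s<\infty .
\]
\end{hypothesis}

This covers \cite[Hypothesis 2.1]{FFGL}, where $\HH$ is a Sobolev space. It also covers every finite family of divergence-free fields in $C_b^5$. Indeed, put $\Sigma^2=\sum_k\|\sigma_k\|^2_{C_b^5}$ and give their span the norm $|f|=\Sigma\min\{|a|:f=\sum a_k\sigma_k\}$. Then one may take $\mathsf s=|I|\Sigma^2$.

In this section, in Section \ref{secA} and in Appendix \ref{appwp}, constants depend only on $d$, $\mathsf s$ and the order of the moment considered, unless we say otherwise.

\begin{proposition}\label{wpU}
Equation \eqref{rmse} has a unitary propagator $U_{t,s}$ on $L^2$, and for $0\le r\le4$ and $s\le t$
\[
\|U_{t,s}\|_{H^r\to H^r}\le\exp\Big(C\int_s^t(1+|A_u|_\HH^2)\,du\Big).
\]
\end{proposition}

\begin{proposition}\label{wpS}
For $\phi\in H^4$, equation \eqref{sse} has a unique solution $S_t\phi$ with paths locally bounded in $H^4$. It conserves the $L^2$ norm, and for $p\ge2$
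\begin{equation}\label{sobS}
\E\Big[\sup_{t\le T}\|S_t\phi\|_{H^4}^p\Big]^{1/p}\le Ce^{C\tau T}\|\phi\|_{H^4}.
\end{equation}
\end{proposition}

Solutions with $L^2$ data are defined by density. Under the assumptions of \cite{FFGL} they are the unique weak solutions considered there. We write $U_t=U_{t,0}$ and $\bar U_t=e^{-itH_0}$. Since $\|(1+H_0)^2u\|$ is equivalent to $\|u\|_{H^4}$, the group $\bar U_t$ is uniformly bounded on $H^r$ for $|r|\le4$.

For the application we need a well surrounded by a barrier.

\begin{hypothesis}\label{hyptrap}
Let $d=3$ and let $I$ be finite. The fields $\sigma_k\in C_b^\infty$ are divergence-free and satisfy $x\cdot\sigma_k(x)=0$. The potential $V$ is radial and equals a constant $V_\infty$ for $|x|\ge r_1$. The operator $H_0$ has an eigenvalue below $V_\infty$, and $V_\infty$ is not an eigenvalue.
\end{hypothesis}

By separation of variables there are no eigenvalues above $V_\infty$. So the projection $P$ onto the point spectrum of $H_0$ has finite rank. Fix a real orthonormal basis $(\varphi_j)$ of $\Ran P$ made of eigenfunctions with definite angular momentum. Write the eigenvalues as $E_j=V_\infty-\kappa_j^2>0$, with $\kappa_j>0$.

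Fix a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The \emph{barrier of radius $L$} is produced by the fields
\[
\sigma_k^L(x)=\vartheta(|x|-L)\,\sigma_k(x).
\]
They are divergence-free, compactly supported, and satisfy Hypothesis \ref{hyp} with $\mathsf s$ independent of $L\ge r_1$. Their effective potential is $V_L=\vartheta(|x|-L)^2V$.

\begin{example}\label{ex}
Let $g$ be smooth, with $0\le g\le 1$, $g=0$ near $0$ and $g=1$ on $[r_1,\infty)$. Put
\[
\sigma_k(x)=\sqrt{V_\infty/2}\;g(|x|)\,e_k\times x/|x|,\qquad k=1,2,3.
\]
Then $V=V_\infty g^2$, and the $\sigma_k^L$ are rotation fields as in \cite[Example 2.2]{FFGL}. If $V_\infty$ is slightly above the first binding threshold, Hypothesis \ref{hyptrap} holds and $P$ has rank one.
\end{example}

\subsection{Main Results}
In all statements $\psi^\tau$, $\Psi^\tau$ and $\bar\psi$ start from the same deterministic $\psi_0$.

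\begin{theorem}[Long-Time Approximation]\label{thmA}
Assume Hypothesis \ref{hyp}. There are constants $C,\tau_0>0$ depending only on $d$ and $\mathsf s$, numbers $\eps_\tau\to0$, and for each $\tau\le\tau_0$ a coupling of $A^\tau$ with $(b^\alpha)$, such that for all $\psi_0\in H^4$ and $T\ge1$
\begin{equation}\label{main}
\E\Big[\sup_{t\le T}\|\psi^\tau_t-\Psi^\tau_t\|^2\Big]^{1/2}\le C\eps_\tau\sqrt{\tau T}\,e^{C\tau T}\|\psi_0\|_{H^4}.
\end{equation}
If $I$ is finite, then $\eps_\tau=C'\sqrt\tau\,\ell_\tau$ with $C'$ depending only on $|I|$ and $\mathsf s$. For every $\psi_0\in L^2$,
\begin{equation}\label{mainL2}
\lim_{\tau\to0}\E\Big[\sup_{t\le T_\tau}\|\psi^\tau_t-\Psi^\tau_t\|^2\Big]=0,\qquad T_\tau=\frac{\log(1/\eps_\tau)}{2C\tau}.
\end{equation}
\end{theorem}

\begin{remark}
For fixed $T$, \eqref{main} gives $\psi^\tau-\Psi^\tau=o(\sqrt\tau)$, as predicted heuristically in \cite{FFGL}. For normalized data, twice the right-hand side bounds the Wasserstein distance between the path laws of $\langle O\psi^\tau,\psi^\tau\rangle$ and $\langle O\Psi^\tau,\Psi^\tau\rangle$, for every observable with $\|O\|\le1$. It also bounds the trace distance between the two mean density operators. This justifies, up to time $T_\tau$, the Lindblad evolution associated with \eqref{sse} in \cite[Appendix A.2]{FFGL}.
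\end{remark}

\begin{theorem}[Sharpness of the Horizon]\label{thmB}
For every $d\ge2$ there are six smooth periodic divergence-free fields and a constant $C_*$ with the following property. Let $\Pi_{t,\tau}$ be the Fourier projection onto frequencies of modulus at most $t/\tau^2$. For every $\psi_0\in L^2$,
\[
\lim_{\tau\to0}\ \sup_{t\ge C_*\ell_\tau/\tau}\Big(\E\|(1-\Pi_{t,\tau})\psi^\tau_t\|^2+\E\|\Pi_{t,\tau}\Psi^\tau_t\|^2\Big)=0 .
\]
In particular $\E\|\psi_t^\tau-\Psi_t^\tau\|^2\to2\|\psi_0\|^2$, uniformly over these times and over all couplings.
\end{theorem}

We do not identify a sharp constant in the horizon, and for particular fields the approximation may last longer.

In the next statement, $G_\alpha$ and $P$ refer to the untruncated fields, $P^\perp=1-P$, and
\[
\Lambda=\sum_\alpha PG_\alpha P^\perp G_\alpha P .
\]

\begin{theorem}[Decay Law of the Trap]\label{thmC}
Assume Hypothesis \ref{hyptrap}. The smallest eigenvalue $\gamma$ of $\Lambda$ on $\Ran P$ is strictly positive. For large $L$, the operator $-\Delta+V_L$ has resonances $z_j(L)\to E_j$ with widths
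\[
\Gamma_j(L)=-2\im z_j(L)=(\mu_j+o(1))e^{-2\kappa_jL},\qquad \mu_j>0.
\]
Define $Z_L$ on $\Ran P$ by $Z_L\varphi_j=z_j(L)\varphi_j$. Let $\psi_0\in\Ran P$ be normalized and let $\psi^\tau$ solve \eqref{rmse} with the fields $\sigma_k^L$. Under the coupling of Theorem \ref{thmA}, let $\Phi$ solve the finite-dimensional equation
\begin{equation}\label{reduced}
i\,d\Phi=\Big(Z_L-\frac{i\tau}2\Lambda\Big)\Phi\,dt+\sqrt\tau\sum_\alpha PG_\alpha P\,\Phi\circ db^\alpha,\qquad\Phi_0=\psi_0 .
\end{equation}
Then for every $T>0$ and every compact $\mathcal K\subset\R^3$, as $(\tau,L)\to(0,\infty)$,
\begin{equation}\label{trapconv}
\E\Big[\sup_{t\le T/\tau}\|P\psi^\tau_t-\Phi_t\|^2\Big]+\tau\int_0^{T/\tau}\E\|\psi^\tau_t-\Phi_t\|^2_{L^2(\mathcal K)}\,dt\longrightarrow0 .
\end{equation}
Almost surely $\|\Phi_t\|^2\le e^{-\gamma\tau t}$. If $P$ has rank one, then $\|\Phi_t\|^2=e^{-(\Gamma_1(L)+\gamma\tau)t}$.
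\end{theorem}

\begin{remark}
The same proof without the noise terms shows that the solution of \eqref{ase} with potential $V_L$ satisfies $\sup_{t\ge0}\|P\bar\psi_t-e^{-itZ_L}\psi_0\|\to0$. Suppose that all $\Gamma_j(L)=o(\tau)$. Then $\|P\bar\psi_t\|\to1$ for $t\le T/\tau$. Since $\xi$ is centered, $\E\|P(\bar\psi_t+\sqrt\tau\xi_t)\|^2\ge\|P\bar\psi_t\|^2$. So neither approximation detects the escape of the particle.
\end{remark}

\begin{remark}
Take Example \ref{ex} with a single bound state $\varphi$. It is radial, so $\sigma_k\cdot\nabla\varphi=0$ and the whole loss comes from the quadratic part of the Hamiltonian. From $\sigma_k\cdot\sigma_j=\frac12V(\delta_{kj}-x_kx_j/|x|^2)$ we get
\[
\gamma=\int V^2\varphi^2\,dx-\frac23\Big(\int V\varphi^2\,dx\Big)^2 .
\]
\end{remark}

\section{Long-Time Approximation of \texorpdfstring{\eqref{rmse}}{(RMSE)}}\label{secA}

We first put the two noises in one space. We then estimate the error on one unit interval, and finally sum these errors.

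\subsection{The Driving Noises}
We use two Gaussian estimates. The first is
\begin{equation}\label{expmom}
\E\exp\Big(\lambda\int_0^T|A_t|_\HH^2dt\Big)\le e^{2\lambda\mathsf sT}\qquad\text{if }0\le 8\lambda\tau\mathsf s\le1 .
\end{equation}
Indeed, the covariance of $A$ on $L^2(0,T;\HH)$ has trace at most $\mathsf sT$ and norm at most $2\tau\mathsf s$, and $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$. The second is
\begin{equation}\label{supA}
\Big\|\sup_{t\le1}|A_t|_\HH^2\Big\|_{L^p(\Omega)}\lesssim\ell_\tau .
\end{equation}
It follows from Fernique's theorem on intervals of length $\tau$ and a union bound.

Let $\XX=\HH\oplus(\HH\otimes\HH)$, with the Hilbert tensor product. The map $\mathfrak m(f\otimes g)=f\cdot g$ extends to a bounded map $\HH\otimes\HH\to C_b^5$. This is because, by the Leibniz rule, each derivative of $\mathfrak m(\cdot)$ at a point is a finite sum of tensor products of functionals of norm at most one. For $y=(f,q)\in\XX$ define the symmetric operator
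\[
G(y)=2if\cdot\nabla+\mathfrak m(q).
\]
For integers $0\le r\le4$ we have
\begin{equation}\label{opbounds}
\begin{gathered}
\|G(y)\|_{H^r\to H^{r-1}}+\|[H_0,G(y)]\|_{H^r\to H^{r-2}}\lesssim|y|,\\
\|G(y)G(y')\|_{H^r\to H^{r-2}}\lesssim|y||y'|,
\end{gathered}
\end{equation}
where $[X,Y]=XY-YX$.

We have $G_\alpha=G(y_\alpha)$ for
\[
y_k=(\sqrt2\sigma_k,0),\qquad y_{(k,j)}=\big(0,(\sigma_k\otimes\sigma_j+\sigma_j\otimes\sigma_k)/\sqrt2\big).
\]
Since $\sum|y_\alpha|^2\lesssim1$, the process $\beta=\sum y_\alpha b^\alpha$ is a Brownian motion in $\XX$. With $D=\frac12\sum G_\alpha^2$, the mild It\^o form of \eqref{sse} is
\begin{equation}\label{duhS}
S_t\phi=\bar U_t\phi-i\sqrt\tau\int_0^t\bar U_{t-s}G(d\beta_s)S_s\phi-\tau\int_0^t\bar U_{t-s}DS_s\phi\,ds .
\end{equation}

We now bring \eqref{rmse} to a similar form. Put $\mathsf Q=\sum\sigma_k\otimes\sigma_k$ and
\[
F(a)=(a,\,a\otimes a-\mathsf Q),\qquad \hat F(a)=\big(a,\,\tfrac12(a\otimes a-\mathsf Q)\big).
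\]
Let $K_t=G(F(A_t))$ and $J_t=G(\hat F(A_t))$. The Hamiltonian of \eqref{rmse} is $H_0+K_t$. It\^o's formula gives
\begin{equation}\label{defM}
\begin{gathered}
\tau\,d\hat F(A)=-F(A)\,dt+\sqrt\tau\,dM,\\
dM=\Big(\sqrt2\,d\WW,\ \tfrac1{\sqrt2}(A\otimes d\WW+d\WW\otimes A)\Big),\qquad M_0=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemduh}
Let $\NN_t=[H_0,J_t]-J_tK_t$. Then $\E\NN_t=-D$, and for $\phi\in L^2$ the following holds in $H^{-2}$:
\begin{equation}\label{duhU}
\begin{aligned}
U_t\phi={}&\bar U_t\phi+i\tau\big(J_tU_t\phi-\bar U_tJ_0\phi\big)\\
&-i\sqrt\tau\int_0^t\bar U_{t-s}G(dM_s)U_s\phi+\tau\int_0^t\bar U_{t-s}\NN_sU_s\phi\,ds .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume $\phi\in H^4$. Let $\chi_t=U_t\phi$ and $\tilde\chi=(1-i\tau J)\chi$. By \eqref{defM},
\begin{align*}
d\tilde\chi&=-i(1-i\tau J)(H_0+K)\chi\,dt+iK\chi\,dt-i\sqrt\tau\,G(dM)\chi\\
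&=-iH_0\tilde\chi\,dt+\tau\NN\chi\,dt-i\sqrt\tau\,G(dM)\chi .
\end{align*}
Duhamel's formula gives \eqref{duhU}. Next, $\E J_t=0$ and the odd moments of $A_t$ vanish. By Wick's formula,
\[
\E[J_tK_t]=\E(2iA_t\cdot\nabla)^2+\tfrac12\E(A_t\cdot A_t-V)^2=\sum_k(2i\sigma_k\cdot\nabla)^2+\sum_{k,j}(\sigma_k\cdot\sigma_j)^2=D.\qedhere
\]
\end{proof}

Let $M^0$ be the martingale in \eqref{defM} when \eqref{ou} is started from $0$. It is a function of $W=(W^k)$ alone. For any initial value $A_0$,
\begin{equation}\label{MM0}
|M_t-M^0_t|\le\sqrt2\,|A_0|_\HH\Big|\int_0^te^{-s/\tau}d\WW_s\Big|_\HH .
\end{equation}
The supremum in $t$ of the last factor is $O(\sqrt\tau)$ in every $L^p(\Omega)$. The following is proved in Appendix \ref{appcoup}.

\begin{lemma}\label{lemcoup}
There are numbers $\eps_\tau\ge\sqrt\tau\ell_\tau$ tending to $0$, and couplings of $W$ and $b$ on $[0,1]$, such that
\[
\Big\|\sup_{t\le1}|M^0_t-\beta_t|\Big\|_{L^8(\Omega)}\le\eps_\tau .
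\]
For finite $I$ one can take $\eps_\tau=C'(|I|,\mathsf s)\sqrt\tau\ell_\tau$.
\end{lemma}

The coupling of Theorem \ref{thmA} uses independent copies of this pair as the increments of $(W,b)$ on the intervals $[n,n+1]$. The variable $A_0$ has the stationary law and is independent of all these copies. Let $\GG_n$ be generated by $A_0$ and the first $n$ copies.

Inside an interval, $W$ and $b$ need not be Brownian motions in a common filtration. Each stochastic integral over $[n,n+1]$ is taken in the filtration generated by $\GG_n$ and its own integrator. In particular, it has zero conditional mean given $\GG_n$.

\subsection{Estimates on One Interval}
We work on $[0,1]$. All we use about $\GG_0$ is that it is independent of $(W,b)$, and that $A_0$ is $\GG_0$-measurable with the stationary law. The estimates therefore hold on every interval $[n,n+1]$.

We write $X=O_r(\delta)$ if for every $p<\infty$, and for $\tau$ small depending on $p$, $d$ and $\mathsf s$,
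\[
\Big\|\sup_{t\le1}\|X_t\|_{H^r}\Big\|_{L^p(\Omega)}\lesssim\delta .
\]
Only finitely many values of $p$ are needed in the end, and they determine $\tau_0$.

\begin{lemma}\label{lemfirst}
Let $r\in\{0,\dots,4\}$ and let $\phi$ be $\GG_0$-measurable with $\|\phi\|_{H^r}\le1$. Then $U\phi=O_r(1)$ and $(U-\bar U)\phi=O_{r-1}(\sqrt\tau)$. For $r=4$ the same bounds hold for $S$.
\end{lemma}

\begin{proof}
The first bound follows from Proposition \ref{wpU} and \eqref{expmom}. Write $\bar U_{t-s}=\bar U_t\bar U_{-s}$. Then the Burkholder--Davis--Gundy inequality and \eqref{opbounds} give, for adapted $X$,
\begin{equation}\label{bdg}
X=O_r(\delta)\quad\Longrightarrow\quad\int_0^t\bar U_{t-s}G(dM_s)X_s=O_{r-1}(\delta),
\end{equation}
and likewise with $\beta$ in place of $M$. By \eqref{duhU}, \eqref{opbounds} and \eqref{supA},
\[
(U-\bar U)\phi=O_{r-1}(\sqrt\tau)+O_{r-2}(\tau).
\]
We use this on frequencies of modulus at most $\tau^{-1/2}$, and the bound $O_r(1)$ on the other frequencies. Both parts are $O_{r-1}(\sqrt\tau)$. For $S$, argue in the same way from \eqref{sobS} and \eqref{duhS}.
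\end{proof}

The next proposition is the key estimate. Its second bound gains a factor $\sqrt\tau$ over the first, although $U_1$ and $\rho_1$ are correlated.

\begin{proposition}\label{propblock}
Let $\phi$ be $\GG_0$-measurable with $\|\phi\|_{H^4}\le1$, and set
\[
\rho_t=U_t(1+i\tau J_0)\phi-(1+i\tau J_t)S_t\phi .
\]
Then
\begin{align}
\Big\|\sup_{t\le1}\|\rho_t\|_{H^1}\Big\|_{L^8(\Omega)}&\lesssim\sqrt\tau\,\eps_\tau,\label{strong}\\
\big\|\E[U_1^{-1}\rho_1\mid\GG_0]\big\|_{L^4(\Omega;L^2)}&\lesssim\tau\eps_\tau .\label{weak}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1.} For a continuous path $y$ in $\XX$ define
\[
\mathcal I_t(y)=G(y_t)\bar U_t\phi-i\int_0^t\bar U_{t-s}[H_0,G(y_s)]\bar U_s\phi\,ds .
\]
This is linear in $y$, and $\sup_{t\le1}\|\mathcal I_t(y)\|_{H^2}\lesssim\sup_{t\le1}|y_t|$. If $y$ is $M$ or $\beta$, integration by parts shows that $\mathcal I_t(y)=\int_0^t\bar U_{t-s}G(dy_s)\bar U_s\phi$.

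In the stochastic integrals of \eqref{duhU} and \eqref{duhS}, replace $U_s\phi$ and $S_s\phi$ by $\bar U_s\phi$. Lemma \ref{lemfirst}, \eqref{bdg} and \eqref{supA} yield
\begin{align*}
U_t\phi&=\bar U_t\phi-i\sqrt\tau\,\mathcal I_t(M)+O_2(\tau\ell_\tau),\\
S_t\phi&=\bar U_t\phi-i\sqrt\tau\,\mathcal I_t(\beta)+O_2(\tau).
\end{align*}
The two terms of $\rho$ that contain $J$ are $O_3(\tau\ell_\tau)$. Hence
\[
\rho=-i\sqrt\tau\,\mathcal I(M-\beta)+O_2(\tau\ell_\tau),
\]
and \eqref{strong} follows from Lemma \ref{lemcoup} and \eqref{MM0}.

\emph{Step 2.} We claim that
\begin{equation}\label{meanrho}
\|\E[\rho_1\mid\GG_0]\|_{L^4(\Omega;L^2)}\lesssim\tau^{3/2}.
\end{equation}
By \eqref{duhU} and \eqref{duhS}, $\rho_1$ is the sum of two stochastic integrals, whose conditional means vanish, and of
\[
i\tau J_1(U_1-S_1)\phi+i\tau(U_1-\bar U_1)J_0\phi+\tau\int_0^1\bar U_{1-s}\big(\NN_sU_s\phi+DS_s\phi\big)ds .
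\]
The first two terms are $O(\tau^{3/2})$ in $L^4(\Omega;L^2)$ by Lemma \ref{lemfirst}. For the second of them we apply the lemma with $r=3$, after dividing $J_0\phi$ by $C(1+|A_0|_\HH^2)$. At the same cost we may replace $U_s$ and $S_s$ by $\bar U_s$ in the integral. It remains to estimate
\begin{equation}\label{lastterm}
\tau\int_0^1\bar U_{1-s}\,\E[\NN_s+D\mid\GG_0]\,\bar U_s\phi\,ds .
\end{equation}
The operator $\NN_s:H^2\to L^2$ is a polynomial of degree four in $A_s$, with stationary mean $-D$. Compare $A$ with the solution $A'$ of \eqref{ou} that has the same noise and an independent stationary initial value. Since $A_s-A_s'=e^{-s/\tau}(A_0-A'_0)$,
\[
\|\E[\NN_s+D\mid\GG_0]\|_{H^2\to L^2}\lesssim e^{-s/\tau}(1+|A_0|_\HH)^4 .
\]
So \eqref{lastterm} is $O(\tau^2)$, which proves \eqref{meanrho}.

\emph{Step 3.} Let $m=\E[U_1^{-1}\rho_1\mid\GG_0]$. Put $v=m/\|m\|$, with $v=0$ if $m=0$. The vector $v$ is $\GG_0$-measurable and $U_1$ is unitary, so
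\[
\|m\|=\big\langle\E[\rho_1\mid\GG_0],\bar U_1v\big\rangle+\E\big[\langle\rho_1,(U_1-\bar U_1)v\rangle\mid\GG_0\big].
\]
In $L^4(\Omega)$ the first term is $O(\tau^{3/2})$ by \eqref{meanrho}. In the second, the inner product is at most $\|\rho_1\|_{H^1}\|(U_1-\bar U_1)v\|_{H^{-1}}$. By \eqref{strong} and Lemma \ref{lemfirst} with $r=0$, this is $O(\tau\eps_\tau)$ in $L^4(\Omega)$. Since $\sqrt\tau\le\eps_\tau$, we obtain \eqref{weak}.
\end{proof}

\subsection{Summation of the Errors}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $N=\lceil T\rceil$. By \eqref{sobS},
\[
\mathsf m:=\max_{n\le N}\|\Psi_n\|_{L^4(\Omega;H^4)}\lesssim e^{C\tau N}\|\psi_0\|_{H^4}.
\]
Set $e_t=\psi_t-(1+i\tau J_t)\Psi_t$. Let $\rho^{(n)}$ be the process of Proposition \ref{propblock} on $[n,n+1]$, with $\phi=\Psi_n$. Then
\begin{equation}\label{rec}
e_{n+t}=U_{n+t,n}\,e_n+\rho^{(n)}_t,\qquad 0\le t\le1 .
\end{equation}
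Consequently
\[
U_n^{-1}e_n=e_0+\sum_{k<n}q_k,\qquad q_k=U_k^{-1}\,U_{k+1,k}^{-1}\,\rho_1^{(k)} .
\]
Here $q_k$ is $\GG_{k+1}$-measurable, while $U_k^{-1}$ is unitary and $\GG_k$-measurable. Apply Proposition \ref{propblock} to $\Psi_k/\|\Psi_k\|_{H^4}$ and use H\"older's inequality. This gives
\[
\Big\|\sup_{t\le1}\|\rho_t^{(k)}\|\Big\|_{L^2(\Omega)}\lesssim\sqrt\tau\eps_\tau\mathsf m,\qquad
\|\E[q_k\mid\GG_k]\|_{L^2(\Omega;L^2)}\lesssim\tau\eps_\tau\mathsf m .
\]
We use Doob's inequality for the sum of the martingale differences $q_k-\E[q_k\mid\GG_k]$, and the triangle inequality for the sum of the conditional means. Since $e_0=-i\tau J_0\psi_0$,
\[
\Big\|\max_{n\le N}\|e_n\|\Big\|_{L^2(\Omega)}\lesssim\big(\tau+\eps_\tau\sqrt{\tau N}+\eps_\tau\tau N\big)\mathsf m .
\]

At intermediate times, \eqref{rec} gives
\[
\|\psi_{n+t}-\Psi_{n+t}\|\le\|e_n\|+\|\rho_t^{(n)}\|+\tau\|J_{n+t}\Psi_{n+t}\| .
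\]
For each $n$, the supremum over $t\le1$ of the last two terms is $O(\sqrt\tau\eps_\tau\mathsf m)$ in $L^2(\Omega)$. Here we used \eqref{supA}, \eqref{sobS} and $\tau\ell_\tau\le\sqrt\tau\eps_\tau$. Bounding the square of the maximum over $n$ by the sum of the squares costs a factor $\sqrt N$. This proves \eqref{main}, after increasing $C$.

At $T=T_\tau$, the right-hand side of \eqref{main} is $O\big((\eps_\tau\log(1/\eps_\tau))^{1/2}\big)$. Both evolutions are linear isometries of $L^2$, and the coupling does not depend on $\psi_0$. So \eqref{mainL2} follows by density.
\end{proof}

\section{Breakdown of the Effective Model}\label{secB}

White transport noise can make the momentum grow exponentially, whereas in \eqref{rmse} it grows at most linearly. We detect the exponential growth through a negative Sobolev norm, as is done for the Kraichnan model in \cite{CDG}.

For $m=0,1,2$ let $k_m=(\cos\frac{m\pi}3,\sin\frac{m\pi}3,0,\dots,0)$. Let $k_m^\perp$ be its rotation by $\pi/2$ in the first two coordinates. The six fields are
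\begin{equation}\label{six}
k_m^\perp\cos(k_m\cdot x),\qquad k_m^\perp\sin(k_m\cdot x).
\end{equation}

\begin{lemma}\label{lemmix}
For the fields \eqref{six} there is $c>0$ such that $\E\|\Psi_t\|^2_{H^{-1/2}}\lesssim e^{-c\tau t}\|\psi_0\|^2$.
\end{lemma}

\begin{proof}
We may assume $\psi_0\in H^4$. Denote the Fourier variable by $p$, and let $h=h(p)$ be a bounded Fourier multiplier. Here $V$ is constant, so $h$ commutes with $H_0$. It\^o's formula gives
\[
\frac d{dt}\E\langle h\Psi,\Psi\rangle=\tau\,\E\langle(\mathcal Lh)\Psi,\Psi\rangle,\qquad
\mathcal Lh=\sum_\alpha\Big(G_\alpha hG_\alpha-\tfrac12G_\alpha^2h-\tfrac12hG_\alpha^2\Big).
\]
The operator $k_m^\perp\cdot\nabla$ commutes with $h$ and with $e^{\pm ik_m\cdot x}$. Moreover, with $z=x-y$,
\begin{align*}
\sum_{k,j}(\sigma_k\cdot\sigma_j)(x)\,(\sigma_k\cdot\sigma_j)(y)&=\sum_{m,m'}(k_m\cdot k_{m'})^2\cos(k_m\cdot z)\cos(k_{m'}\cdot z)\\
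&=\sum_\eta r_\eta\cos(\eta\cdot z).
\end{align*}
The last sum is finite, the vectors $\eta$ lie in the first coordinate plane, $|\eta|\le2$, $r_\eta\ge0$, and $c_0:=\sum r_\eta|\eta|^2>0$. Write $\delta^2_\eta h(p)=h(p+\eta)+h(p-\eta)-2h(p)$. It follows that $\mathcal Lh$ is the multiplier
\[
\mathcal Lh(p)=4\sum_m(k_m^\perp\cdot p)^2\,\delta^2_{k_m}h(p)+\sum_\eta r_\eta\,\delta_\eta^2h(p).
\]

Let $p'=(p_1,p_2)$, let $w=(\lambda^2+|p'|^2)^{1/2}$ with $\lambda\ge4$, and take $h=1/w$. For $\eta$ as above, Taylor's formula gives, uniformly in $\lambda$,
\[
\delta_\eta^2h=-|\eta|^2w^{-3}+3(\eta\cdot p)^2w^{-5}+O(w^{-5}).
\]
We also have
\[
\sum_m(k_m^\perp\cdot p)^2=\tfrac32|p'|^2,\qquad\sum_m(k_m^\perp\cdot p)^2(k_m\cdot p)^2=\tfrac38|p'|^4 .
\]
Using $|p'|\le w$, we get
\[
\mathcal Lh\le-\big(c_0+\tfrac32|p'|^2\big)w^{-3}+C(1+|p'|^2)w^{-5}.
\]
Fix $\lambda$ so large that the last term is at most half the modulus of the first. Since $1+|p'|^2\ge w^2/\lambda^2$, we obtain $\mathcal Lh\le-ch$. Finally $(1+|p|)^{-1}\lesssim h\le1$, and the claim follows.
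\end{proof}

\begin{lemma}\label{lemenergy}
For $\psi_0\in H^4$ we have $\E\|\nabla\psi_t\|^2\lesssim_{\psi_0}(1+t/\tau)^2$.
\end{lemma}

\begin{proof}
Let $\mathcal E_t=\|(-i\nabla-A_t)\psi_t\|^2=\langle(H_0+K_t)\psi_t,\psi_t\rangle$. Then
\begin{equation}\label{gradE}
\|\nabla\psi_t\|\le\mathcal E_t^{1/2}+|A_t|_\HH\|\psi_0\|.
\end{equation}
The terms of $d\mathcal E$ containing $\partial_t\psi$ cancel, so $d\mathcal E=\langle dK\,\psi,\psi\rangle$. Its drift is
\[
-\frac2\tau\big\langle(iA\cdot\nabla+A\cdot A-V)\psi,\psi\big\rangle\lesssim_{\psi_0}\frac1\tau\big(1+|A|_\HH^2+|A|_\HH\,\mathcal E^{1/2}\big).
\]
Stop at the first time $\theta_n$ at which $|A|_\HH\ge n$, and put $y(t)=1+\E\mathcal E_{t\wedge\theta_n}$. By Cauchy--Schwarz, $y(t)\le y(0)+C\tau^{-1}\int_0^ty^{1/2}$. Hence $y(t)\lesssim(1+t/\tau)^2$, uniformly in $n$. Fatou's lemma and \eqref{gradE} finish the proof.
\end{proof}

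\begin{proof}[Proof of Theorem \ref{thmB}]
By density we may assume $\psi_0\in H^4$. For $t\ge1$ the two lemmas give
\[
\E\|(1-\Pi_{t,\tau})\psi_t\|^2\lesssim\tau^2,\qquad \E\|\Pi_{t,\tau}\Psi_t\|^2\lesssim\tau^{-3}(\tau t)e^{-c\tau t}.
\]
Take $C_*=4/c$. The last assertion follows from
\[
|\langle\psi_t,\Psi_t\rangle|\le\|\psi_0\|\big(\|(1-\Pi_{t,\tau})\psi_t\|+\|\Pi_{t,\tau}\Psi_t\|\big).\qedhere
\]
\end{proof}

\section{Tunneling Through a Fluctuating Barrier}\label{secC}

We assume Hypothesis \ref{hyptrap}. Constants may now depend on the untruncated fields and on $T$, but not on $L$ or $\tau$. Let $H_L=-\Delta+V_L$, and let $G_\alpha^L$, $D^L$ and $\Psi$ be associated with the fields $\sigma_k^L$. Since Theorem \ref{thmA} is uniform in $L$, it suffices to prove \eqref{trapconv} for $\Psi$. We will test \eqref{sse} against truncated Gamow functions, a device used for deterministic equations in \cite{Ski}.

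\subsection{Gamow Functions}
By a resonance we mean a number $z$ with $\im z<0$ such that $H_Lu=zu$ has a nonzero regular solution that is purely outgoing.

\begin{lemma}\label{lemgamow}
For each $j$ and all large $L$ there are a resonance $z_j$ as in Theorem \ref{thmC} and a function $g_j\in H^2$, with $g_j\to\varphi_j$ in $H^2$ as $L\to\infty$. Put $R_j=e^{\kappa_jL}$ and $\eta_j=(H_L-z_j)g_j$. Then $\|\eta_j\|\to0$, and for every $N$
\begin{equation}\label{outgoing}
\|e^{it\Delta}\eta_j\|_{H^2(\{|x|\le R_j/2\})}\lesssim_N R_j^{-N}(1+t)^{-3/2},\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the regular solution.} Write $\varphi_j=r^{-1}u_j(r)Y(x/r)$, where $r=|x|$ and $Y$ is a normalized spherical harmonic of degree $l$. The radial equation is
\[
-u''+\big(l(l+1)r^{-2}+V_L\big)u=zu .
\]
Take $z$ in a small disc around $E_j$, and put $\kappa=\sqrt{V_\infty-z}$ and $k=\sqrt z$. Let $w(s)=e^s\mathsf p(1/s)$ be the Riccati--Hankel solution of $w''=(1+l(l+1)s^{-2})w$. Here $\mathsf p$ is a polynomial with $\mathsf p(0)=1$.

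Let $u(r,z)$ be the solution that is regular at $0$ and has the same leading coefficient there as $u_j$. On $[r_1,L]$,
\[
u(r,z)=a_-(z)\,w(-\kappa r)+a_+(z)\,w(\kappa r).
\]
The functions $a_\pm$ are analytic, real for real $z$, and independent of $L$. We have $a_+(E_j)=0$ and $a_-(E_j)\ne0$. For the untruncated potential, integrate the identity $(u'\partial_zu-u\,\partial_zu')'=u^2$ over $(0,\infty)$ at $z=E_j$. This gives
\begin{equation}\label{wronsk}
-2\kappa_j\,a_-(E_j)\,a_+'(E_j)=1 .
\end{equation}

\emph{Step 2: the outgoing solution.} Let $v_L$ be the solution that equals $e^{-ikL}w(ikr)$ for $r\ge L+1$. On $[r_1,L]$,
\[
v_L=\lambda_-^L(z)\,e^{\kappa L}w(-\kappa r)+\lambda^L_+(z)\,e^{-\kappa L}w(\kappa r).
\]
As $L\to\infty$, $v_L(L+\cdot)$ converges in $C^1([0,1])$, uniformly in $z$. The limit is the solution of $-v''+V_\infty\vartheta^2v=zv$ with $v(s)=e^{iks}$ for $s\ge1$. Hence $\lambda_\pm^L\to\lambda_\pm$ uniformly, where $v=\lambda_-e^{-\kappa s}+\lambda_+e^{\kappa s}$ for $s\le0$. At $z=E_j$ the current $\im(v^*v')$ is constant, so
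\begin{equation}\label{flux}
2\kappa_j\im(\lambda_-^*\lambda_+)=\sqrt{E_j}.
\end{equation}
In particular $\lambda_-(E_j)\neq0$. Shrink the disc so that $a_-$ and $\lambda_-$ do not vanish on its closure and $\re\kappa\ge\kappa_j/2$.

\emph{Step 3: matching.} The two solutions are proportional exactly when
\[
a_+/a_-=e^{-2\kappa L}\lambda^L_+/\lambda^L_- .
\]
By \eqref{wronsk} and Rouch\'e's theorem, there is a unique root $z_j$ in the disc, and $z_j-E_j=O(e^{-\kappa_jL})$. Thus $e^{-2\kappa(z_j)L}=(1+o(1))e^{-2\kappa_jL}$, and
\[
z_j-E_j=\Big(-2\kappa_j\,a_-^2\,\frac{\lambda_+}{\lambda_-}\Big|_{z=E_j}+o(1)\Big)e^{-2\kappa_jL}.
\]
By \eqref{flux}, $\Gamma_j$ has the stated form with $\mu_j=2\sqrt{E_j}\,a_-(E_j)^2/|\lambda_-(E_j)|^2$.

\emph{Step 4: truncation.} Put $R=R_j$, $z=z_j$ and
\[
g_j=\vartheta(r/R-1)\,r^{-1}u(r,z_j)\,Y .
\]
We have $|z_j-E_j|+|a_+(z_j)|+|\im k|\lesssim R^{-2}$, and $u=(a_-/\lambda_-^L)e^{-\kappa L}v_L$. The formulas above then give $|u(r,z_j)-u_j(r)|\lesssim R^{-1}$ on $[0,2R]$. So $g_j\to\varphi_j$ in $L^2$.

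The function $\eta_j$ comes only from derivatives of the cutoff. It has the form
\[
\eta_j(x)=R^{-3}e^{ik_0|x|}q(x/R),\qquad k_0=\re k,
\]
where $q$ is supported in $\{1\le|y|\le2\}$ and each of its derivatives is bounded uniformly in $L$. In particular $\|\eta_j\|\to0$. Since $-\Delta g_j=(z_j-V_L)g_j+\eta_j$, the convergence $g_j\to\varphi_j$ holds in $H^2$.

Finally,
\[
e^{it\Delta}\eta_j(x)=(4\pi it)^{-3/2}\int e^{i\theta(y)}q(y)\,dy,\qquad\theta(y)=\frac{|x-Ry|^2}{4t}+k_0R|y| .
\]
For $|x|\le R/2$ and $y$ in the support of $q$, the radial derivative of $\theta$ is at least $R^2/(4t)+k_0R$. The second radial derivative is $R^2/(2t)$, and the higher ones vanish. After $n\ge2$ radial integrations by parts,
\[
|e^{it\Delta}\eta_j(x)|\lesssim_n t^{-3/2}(R+R^2/t)^{-n}\le R^{-n}(R+t)^{-3/2}.
\]
The derivatives of $\eta_j$ have the same form as $\eta_j$, so \eqref{outgoing} follows.
\end{proof}

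\subsection{Absence of Return}
The next two lemmas show that mass which has left the bound states does not come back, either through the barrier or through the noise. All limits are taken as $(\tau,L)\to(0,\infty)$.

\begin{lemma}\label{lemnoin}
For every $j$,
\[
\E\sup_{t\le T/\tau}\Big|\int_0^te^{-iz_j(t-s)}\langle\Psi_s,\eta_j^*\rangle\,ds\Big|^2\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Put $\zeta_t=(e^{it\Delta}\eta_j)^*$. Duhamel's formula with the free group gives
\[
\langle\Psi_t,\eta_j^*\rangle=\langle\psi_0,\zeta_t\rangle+\int_0^t\big\langle\Psi_s,(iV_L-\tau D^L)\zeta_{t-s}\big\rangle ds+m_t,
\]
where $m_t=-i\sqrt\tau\sum_\alpha\int_0^t\langle\Psi_s,G^L_\alpha\zeta_{t-s}\rangle\,db_s^\alpha$. The coefficients of $V_L$, $D^L$ and $G^L_\alpha$ are supported in $\{|x|\le R_j/2\}$, and $\psi_0$ decays exponentially. By \eqref{outgoing} with $N=3$, the first two terms are bounded by $CR_j^{-3}$, and $\E|m_t|^2\lesssim\tau R_j^{-6}$.

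Recall that $\Gamma_j\asymp R_j^{-2}$. The first two terms therefore contribute $O(R_j^{-1})$ to the integral in the statement. By Cauchy--Schwarz, the squared contribution of $m$ is at most $\Gamma_j^{-1}\int_0^{T/\tau}|m_s|^2ds$. Its expectation is $O(R_j^{-4})$.
\end{proof}

\begin{lemma}\label{lemrage}
For every $v\in\Ran P^\perp$, we have $\tau\int_0^{T/\tau}\E|\langle\Psi_t,v\rangle|^2dt\to0$.
\end{lemma}

\begin{proof}
We adapt the proof of the RAGE theorem. By density we may assume $v\in H^2$. Fix $T_0>0$. For $s\le T_0$, Duhamel's formula with $\bar U$ gives
\[
\big\|\langle\Psi_{t+s},v\rangle-\langle\Psi_t,\bar U_{-s}v\rangle\big\|_{L^2(\Omega)}\le\int_0^{T_0}\|(V_L-V)\bar U_{-u}v\|\,du+C_{T_0}\sqrt\tau\,\|v\|_{H^2}.
\]
The right-hand side does not depend on $t$ and tends to $0$.

Bounding an operator norm by a Hilbert--Schmidt norm, we have for $\|f\|=1$
\[
\frac1{T_0}\int_0^{T_0}|\langle f,\bar U_{-s}v\rangle|^2ds\le\Big(\frac1{T_0^2}\int_0^{T_0}\!\!\int_0^{T_0}|\langle\bar U_{s-s'}v,v\rangle|^2ds\,ds'\Big)^{1/2}=:\omega(T_0).
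\]
Shifting time by $s\le T_0$ changes the quantity in the statement by $O(\tau T_0)$. Averaging over $s$ shows that its upper limit is at most $\omega(T_0)$. The spectral measure of $v$ has no atoms, so $\omega(T_0)\to0$ as $T_0\to\infty$ by Wiener's theorem.
\end{proof}

\subsection{Passage to the Limit}

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Step 1: the reduced equation.} The amplitude $x_j=\langle\Psi,g_j^*\rangle$ satisfies
\[
dx_j=\big(-iz_jx_j-i\langle\Psi,\eta_j^*\rangle-\tau\langle\Psi,D^Lg_j^*\rangle\big)dt-i\sqrt\tau\sum_\alpha\langle\Psi,G_\alpha^Lg_j^*\rangle\,db^\alpha .
\]
We solve this equation by variation of constants. By Lemma \ref{lemgamow}, the vectors $g_j^*$, $G_\alpha^Lg_j^*$ and $D^Lg_j^*$ converge in $L^2$ to $\varphi_j$, $G_\alpha\varphi_j$ and $D\varphi_j$. Lemma \ref{lemnoin} removes the term with $\eta_j$. Lemma \ref{lemrage} removes the components $P^\perp G_\alpha\varphi_j$ and $P^\perp D\varphi_j$. For the stochastic terms we use the inequality
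\begin{equation}\label{maxineq}
\E\sup_{t\le t_0}\Big|\int_0^te^{-iz(t-s)}f_s\,db^\alpha_s\Big|^2\le16\,\E\int_0^{t_0}|f_s|^2ds,\qquad\im z\le0 .
\end{equation}
To see it, integrate by parts against the martingale $\int e^{is\re z}f_s\,db^\alpha_s$ and apply Doob's inequality. We obtain
\begin{align*}
P\Psi_t={}&e^{-itZ_L}\psi_0-\tau\int_0^te^{-i(t-s)Z_L}PDP\,\Psi_s\,ds\\
&-i\sqrt\tau\sum_\alpha\int_0^te^{-i(t-s)Z_L}PG_\alpha P\,\Psi_s\,db^\alpha_s+\mathrm{err}_t,
\end{align*}
with $\E\sup_{t\le T/\tau}\|\mathrm{err}_t\|^2\to0$.

Since $2PDP=\sum(PG_\alpha P)^2+\Lambda$, the solution of \eqref{reduced} satisfies the same equation with no error term. Put $y(t)=\E\sup_{s\le t}\|P\Psi_s-\Phi_s\|^2$. By \eqref{maxineq},
\[
y(t)\le o(1)+C\tau\int_0^ty(s)\,ds,\qquad t\le T/\tau .
\]
Gr\"onwall's lemma gives $y(T/\tau)\to0$.

The operator $\one_{\mathcal K}P^\perp\one_{[0,n]}(H_0)$ is compact for each $n$. So for every $\delta>0$ there are finitely many $v_i\in\Ran P^\perp$ such that
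\[
\|P^\perp f\|_{L^2(\mathcal K)}\le\delta\|f\|_{H^4}+\sum_i|\langle f,v_i\rangle|,\qquad f\in H^4 .
\]
By \eqref{sobS} and Lemma \ref{lemrage}, $\tau\int_0^{T/\tau}\E\|P^\perp\Psi_t\|^2_{L^2(\mathcal K)}dt\to0$. This proves \eqref{trapconv} for $\Psi$, and Theorem \ref{thmA} transfers it to $\psi$.

\emph{Step 2: the rate of loss.} The matrices $PG_\alpha P$ are Hermitian, so
\[
\frac d{dt}\|\Phi\|^2=-\sum_j\Gamma_j|\langle\Phi,\varphi_j\rangle|^2-\tau\langle\Lambda\Phi,\Phi\rangle .
\]
This gives both assertions on $\|\Phi_t\|$.

It remains to prove $\gamma>0$. An element of $\Ran P$ that vanishes on a nonempty open set is zero. Indeed, its eigencomponents are obtained by applying polynomials in the local operator $H_0$. They vanish on the same set, and hence everywhere by unique continuation.

Suppose that $v\in\Ran P$ and $\langle\Lambda v,v\rangle=0$. Then $G_\alpha v\in\Ran P$ for every $\alpha$. Since $\sum_kG_{(k,k)}=\sqrt2V$, the compactly supported function $(V-V_\infty)v$ lies in $\Ran P$, and so it is zero. Thus $v$ vanishes on the open set $\{V\ne V_\infty\}$. This set is nonempty because $H_0$ has an eigenvalue. Hence $v=0$.
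\end{proof}

\appendix

\section{Coupling of the Noises}\label{appcoup}

We use the following result of Koml\'os--Major--Tusn\'ady type.

\begin{theorem}[{\cite[Theorem 1]{BS}}]\label{thmBS}
Let $Y$ be a separable process in $\R^m$ with $Y_0=0$. Suppose that there are random times $0=T_0<T_1<\cdots$ such that the cycles
\[
\Big(T_j-T_{j-1},\ (Y_{T_{j-1}+t}-Y_{T_{j-1}})_{0<t\le T_j-T_{j-1}}\Big),\qquad j\ge1,
\]
are i.i.d. Suppose also that $T_1$ and $\sup_{t\le T_1}|Y_t|$ have a finite exponential moment. Then $Y$ can be coupled with a Brownian motion $\tilde\beta$, with suitable drift and covariance, so that for some $C$ and all $N\ge1$, $x>0$,
\[
\PP\Big(\sup_{t\le N}|Y_t-\tilde\beta_t|\ge C\log N+x\Big)\le Ce^{-x/C}.
\]
\end{theorem}

We produce the cycles by the splitting construction for Markov additive processes \cite{NN}.

\begin{proof}[Proof of Lemma \ref{lemcoup}]
Suppose first that $|I|=n<\infty$. Let $X$ solve $dX=-X\,dt+\sqrt2\,d\tilde W$ in $\R^n$, where $\tilde W_t=\tau^{-1/2}W_{\tau t}$. Set
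\[
Y_t=\int_0^tf(X_s)\,ds,\qquad f(x)=(x,\,x\otimes x-\mathrm{Id})\in\R^n\oplus\mathrm{Sym}_n .
\]

\emph{Step 1: minorization.} We claim that there are $\delta>0$ and uniform laws $\nu,\mu$ on balls such that
\begin{equation}\label{minor}
\PP\big((X_1,Y_1)\in\cdot\mid X_0=x\big)\ge\delta\,\nu\otimes\mu\qquad\text{for }|x|\le\delta .
\end{equation}
Consider the polynomial map $\mathcal T(\omega)=(\omega_1,\int_0^1f(\omega_s)ds)$ on $C([0,1];\R^n)$, and the path $\omega^0_t=(t,t^2,\dots,t^n)$. The derivative of $\mathcal T$ at $\omega^0$ is onto, even when restricted to the Cameron--Martin space $\{h\in H^1:h_0=0\}$. Indeed, if $(a,a',B)$ is orthogonal to its range, with $B$ symmetric, then
\[
a\cdot h_1+\int_0^1(a'+2B\omega_t^0)\cdot h_t\,dt=0\qquad\text{for all such }h .
\]
So $a'+2B\omega^0_t\equiv0$, which forces $a'=0$ and $B=0$, and then $a=0$.

Choose orthonormal Cameron--Martin vectors $h^i$ on whose span this derivative is bijective. Write
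\[
X_t=e^{-t}x+\sum_iu_ih^i_t+X'_t,
\]
with standard Gaussian variables $u_i$ independent of $X'$. Decompose $\omega^0=\sum u_i^0h^i+\omega'$ in the same way. Then $\omega'$ is in the support of $X'$. Apply the inverse function theorem with parameters. For $(x,X')$ near $(0,\omega')$, the map $u\mapsto\mathcal T(X)$ is a diffeomorphism near $u^0$. Its Jacobian is bounded, and its image contains a fixed neighborhood of $\mathcal T(\omega^0)$. Conditioning on $X'$ proves \eqref{minor}.

\emph{Step 2: regeneration.} Start from $X_0\sim\nu$. By \eqref{minor}, we can realize the process so that, whenever $k\ge1$ is an integer and $|X_{k-1}|\le\delta$, the pair $(X_k,Y_k-Y_{k-1})$ is drawn from $\nu\otimes\mu$ with probability $\delta$. Let $T_1<T_2<\cdots$ be the times $k$ at which this happens. At such a time $X_k$ has law $\nu$ and is independent of $Y_0,\dots,Y_k$ and of the earlier draws. So $t\mapsto Y_{\lfloor t\rfloor}$ has i.i.d. cycles.

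Let $\mathsf P$ be the time-one transition operator on $L^2$ of the standard Gaussian measure. Put $\mathsf P'=\mathsf P-\delta\one_{\{|x|\le\delta\}}\otimes\nu$. This operator is compact and positivity preserving, and
\[
\|\mathsf P'g\|\le\|\mathsf P'|g|\|\le\|\mathsf P|g|\|\le\|g\| .
\]
For $g\neq0$, the last inequality is strict unless $|g|$ is constant, and in that case the middle one is strict. By compactness, $\|\mathsf P'\|<1$. Since $\nu$ has a bounded Gaussian density, $\PP(T_1>m)\lesssim\|\mathsf P'\|^m$.

The proof of \eqref{expmom} applies to $X$. Together with Cauchy--Schwarz it gives, for small $\lambda>0$,
\[
\E\exp\Big(\lambda\int_0^{T_1}(1+|X_s|^2)ds\Big)\lesssim\sum_m\PP(T_1=m)^{1/2}e^{C\lambda m}<\infty .
\]
So Theorem \ref{thmBS} applies. The argument for \eqref{supA} controls $Y_t-Y_{\lfloor t\rfloor}$, and we get
\begin{equation}\label{kmt}
\Big\|\sup_{t\le N}|Y_t-\tilde\beta_t|\Big\|_{L^8(\Omega)}\lesssim_n\log N,\qquad N\ge2 .
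\end{equation}

\emph{Step 3: identification and scaling.} Since $\E Y_t$ is bounded, \eqref{kmt} shows that $\tilde\beta$ has no drift. It also shows that the covariance of $\tilde\beta_1$ is $\lim_{t\to\infty} t^{-1}\mathrm{Cov}(Y_t)$. By Wick's formula, this limit is the covariance of
\[
\big((\sqrt2\,b_1^k)_k,\ ((b_1^{(k,j)}+b_1^{(j,k)})/\sqrt2)_{k,j}\big).
\]
Put $\iota(a,B)=(\sum a_k\sigma_k,\sum B_{kj}\sigma_k\otimes\sigma_j)$. Then $\sqrt\tau\,\iota\tilde\beta_{t/\tau}$ has the law of $\beta$. After enlarging the probability space, we may write it as $\sum y_\alpha b^\alpha_t$.

The process $A'_t=\sum X^k_{t/\tau}\sigma_k$ solves \eqref{ou}. By \eqref{defM}, its martingale is
\[
\sqrt\tau\,\iota Y_{t/\tau}+\sqrt\tau\big(\hat F(A_t')-\hat F(A_0')\big).
\]
The claim for finite $I$ now follows from \eqref{kmt} with $N=1/\tau$, together with \eqref{supA} and \eqref{MM0}.

\emph{Step 4: countable $I$.} Enumerate $I$, couple the first $n$ modes as above, and take the remaining Brownian motions independent. By the Burkholder--Davis--Gundy inequality, discarding the modes $k>n$ changes $M^0$ and $\beta$ by at most $C(\sum_{k>n}|\sigma_k|_\HH^2)^{1/2}$ in $L^8(\Omega;C([0,1];\XX))$, uniformly in $\tau$. It suffices to let $n=n(\tau)\to\infty$ slowly.
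\end{proof}

\section{Well-Posedness and Sobolev Bounds}\label{appwp}

\begin{proof}[Proof of Proposition \ref{wpU}]
The operators $H(t)=H_0+K_t$ are self-adjoint with domain $H^2$. They depend continuously on $t$ as maps $H^4\to L^2$. Moreover,
\[
(1-\Delta)^2H(t)(1-\Delta)^{-2}=H(t)+B(t),
\]
where $B(t)$ is bounded on $L^2$, continuous in $t$, and satisfies $\|B(t)\|\lesssim1+|A_t|_\HH^2$. Under these conditions, Kato's theorem \cite[Theorem I]{Kato} provides a unique unitary propagator that is strongly continuous on $H^4$. Its norm on $H^4$ is at most $\exp\int_s^t\|B(u)\|du$. Interpolation gives the other values of $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wpS}]
Let $\Pi=\one_{[0,n]}(H_0)$, whose range is contained in $H^6$. On this range, the equation
\[
du=-iH_0u\,dt-\tau\Pi Du\,dt-i\sqrt\tau\sum_\alpha\Pi G_\alpha u\,db^\alpha,\qquad u_0=\Pi\phi,
\]
has bounded coefficients. Put $\Theta=(1+H_0)^2$ and $C_\alpha=[\Theta,G_\alpha]$. Both $C_\alpha$ and $[G_\alpha,C_\alpha]$ are differential operators of order four. Their coefficients are bounded by $C|y_\alpha|$ and $C|y_\alpha|^2$ respectively.

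The term with $H_0$ does not contribute to $d\|\Theta u\|^2$. Since $G_\alpha$ is symmetric, the drift of $\|\Theta u\|^2$ is at most
\begin{align*}
&\tau\sum_\alpha\big(\|\Theta G_\alpha u\|^2-\re\langle\Theta G_\alpha^2u,\Theta u\rangle\big)\\
&\qquad=\tau\sum_\alpha\big(\|C_\alpha u\|^2+\re\langle[G_\alpha,C_\alpha]u,\Theta u\rangle\big)\lesssim\tau\|\Theta u\|^2 .
\end{align*}
The martingale part is $2\sqrt\tau\sum_\alpha\im\langle C_\alpha u,\Theta u\rangle\,db^\alpha$. Its quadratic variation grows at rate at most $C\tau\|\Theta u\|^4$. Therefore $\|\Theta u_t\|^2\le\|\Theta\phi\|^2e^{C\tau t+m_t}$, where $m$ is a continuous martingale with $d\langle m\rangle\le C\tau\,dt$. Doob's inequality gives \eqref{sobS} for $u$, uniformly in $n$.

The equation is linear, so a weak limit as $n\to\infty$ solves \eqref{sse} and satisfies \eqref{sobS}. For any solution that is locally bounded in $H^4$, It\^o's formula shows that the $L^2$ norm is constant. This also gives uniqueness.
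\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} L. Arnold, \emph{Hasselmann's program revisited: the analysis of stochasticity in deterministic climate models}, in Stochastic Climate Models, Birkh\"auser, 2001, 141--157.

\bibitem{BK} V. Bakhtin and Yu. Kifer, \emph{Diffusion approximation for slow motion in fully coupled averaging}, Probab. Theory Related Fields 129 (2004), 157--181.

\bibitem{BS} E. Bashtova and A. Shashkin, \emph{Strong Gaussian approximation for cumulative processes}, Stochastic Process. Appl. 150 (2022), 1--18; arXiv:2006.09583.

\bibitem{BF} A. N. Borodin and M. I. Freidlin, \emph{Fast oscillating random perturbations of dynamical systems with conservation laws}, Ann. Inst. H. Poincar\'e Probab. Statist. 31 (1995), 485--525.

\bibitem{CDG} M. Coti Zelati, T. D. Drivas and R. S. Gvalani, \emph{Mixing by statistically self-similar Gaussian random fields}, J. Stat. Phys. 191 (2024).

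\bibitem{Dav} E. B. Davies, \emph{Markovian master equations}, Comm. Math. Phys. 39 (1974), 91--110.

\bibitem{FFGL} F. Flandoli, R. Fukuizumi, F. Grotto and E. Luongo, \emph{An effective SPDE model for a Schr\"odinger equation with a fluctuating magnetic potential}, arXiv:2609.03556.

\bibitem{Gom} C. Gomez, \emph{Wave propagation in shallow-water acoustic random waveguides}, Commun. Math. Sci. 9 (2011), 81--125.

\bibitem{Has} K. Hasselmann, \emph{Stochastic climate models. Part I. Theory}, Tellus 28 (1976), 473--485.

\bibitem{Kato} T. Kato, \emph{Linear evolution equations of ``hyperbolic'' type, II}, J. Math. Soc. Japan 25 (1973), 648--666.

\bibitem{Kif03} Yu. Kifer, \emph{$L^2$ diffusion approximation for slow motion in averaging}, Stoch. Dyn. 3 (2003), 213--246.

\bibitem{Kif22} Yu. Kifer, \emph{Some strong limit theorems in averaging}, arXiv:2209.10364.

\bibitem{KW} E. Kirr and M. I. Weinstein, \emph{Diffusion of power in randomly perturbed Hamiltonian partial differential equations}, Comm. Math. Phys. 255 (2005), 293--328.

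\bibitem{Mil} G. N. Milstein, \emph{A theorem on the order of convergence of mean-square approximations of solutions of systems of stochastic differential equations}, Theory Probab. Appl. 32 (1987), 738--741.

\bibitem{NN} P. Ney and E. Nummelin, \emph{Markov additive processes I. Eigenvalue properties and limit theorems}, Ann. Probab. 15 (1987), 561--592.

\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, in Papers from the Duke Turbulence Conference, Duke Univ. Math. Ser. III, 1977.

\bibitem{Pil} C.-A. Pillet, \emph{Asymptotic completeness for a quantum particle in a Markovian short range potential}, Comm. Math. Phys. 105 (1986), 259--280.

\bibitem{Ski} E. Skibsted, \emph{Truncated Gamow functions, $\alpha$-decay and the exponential law}, Comm. Math. Phys. 104 (1986), 591--604.

\bibitem{XZ} L. Xie and X. Zhang, \emph{Uniform-in-time diffusion approximations for multiscale stochastic systems}, arXiv:2604.00692.

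\bibitem{Yan} S. Yan, \emph{Fast-oscillating random perturbations of Hamiltonian systems}, arXiv:2307.14597.

\end{thebibliography}

\end{document}
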